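\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{}[lemma]
\newtheorem{rlt}{Theorem}
\renewcommand{\therlt}{\Alph{rlt}}

\newcommand{\sm}{\setminus}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\T}{\mathcal{T}}
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\Box$\vspace{2ex}}

\begin{document}
\title{On graphs that attain the fractional Reed bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fajtlowicz proved that every graph on $n$ vertices satisfies
$\alpha\ge 2n/(\Delta+\omega+1)$. Molloy and Reed strengthened this to
$\chi_f\le(\Delta+\omega+1)/2$, the fractional form of Reed's conjecture. We
determine all graphs that attain these bounds.
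\begin{enumerate}[label={($\alph*$)}]
\item A connected graph attains either bound if and only if it is complete, or
its complement is a regular triangle-free graph whose degree equals its
independence number. This completes the study of the equality case begun by
Fajtlowicz [Combinatorica 4 (1984) 35--38].
\item Every other connected graph satisfies
$\chi_f\le(\Delta+\omega+1)/2-(4\Delta+4)^{-25}$, whatever its number of
vertices. This extends the fractional Brooks theorem of King, Lu and Peng
[SIAM J. Discrete Math. 26 (2012) 452--471] from $\omega=\Delta-1$ to every
clique number, with a smaller gap.
\end{enumerate}
Both results also hold for McDiarmid's local bound, in which the degree and the
clique size are measured at the same vertex.
\end{abstract}

\noindent{\bf Keywords}: Fractional chromatic number; Independence ratio; Clique
number; Reed's conjecture.

\section{Introduction}

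Throughout, a graph is finite and has no loops or multiple edges. We write $K_t$
and $C_t$ for the complete graph and the cycle on $t$ vertices. A \emph{clique}
is a set of pairwise adjacent vertices, and a \emph{stable set} is a set of
pairwise nonadjacent vertices. For a graph $G$, the largest sizes of a clique
and of a stable set are $\omega(G)$ and $\alpha(G)$, the maximum degree is
$\Delta(G)$, and the chromatic number is $\chi(G)$. For a vertex $v$, the set
$N[v]$ consists of $v$ and its neighbors, and $\omega(v)$ is the largest size of
a clique containing $v$. We put
\[
\gamma(v):=\frac{|N[v]|+\omega(v)}{2},\qquad
\gamma(G):=\max_{v\in V(G)}\gamma(v),\qquad
\rho(G):=\frac{\Delta(G)+\omega(G)+1}{2}.
\]

A \emph{fractional coloring} of $G$ gives nonnegative weights to the stable sets
so that the sets containing any given vertex have total weight at least $1$. The
least total weight of a fractional coloring is the \emph{fractional chromatic
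number} $\chi_f(G)$. Reed \cite{Reed} conjectured that
$\chi(G)\le\lceil\rho(G)\rceil$ for every graph $G$. The conjecture is open; see
\cite{HJK,MA} for recent progress. Its fractional form is true even without the
rounding:
\begin{equation}\label{chain}
\frac{|V(G)|}{\alpha(G)}\ \le\ \chi_f(G)\ \le\ \gamma(G)\ \le\ \rho(G).
\end{equation}
Here the first and the last inequalities follow from the definitions. The bound
$|V(G)|/\alpha(G)\le\rho(G)$ is due to Fajtlowicz \cite{F78}, the bound
$\chi_f(G)\le\rho(G)$ to Molloy and Reed \cite{MR}, and the bound
$\chi_f(G)\le\gamma(G)$ to McDiarmid (see \cite{MR,EKsuper}).

Brooks' theorem describes the graphs with $\chi=\Delta+1$. Our aim is the
corresponding theorem for \eqref{chain}. The earlier results in this direction
concern graphs whose clique number is large compared with the maximum degree.

\begin{itemize}[leftmargin=0.4cm]\itemsep=0pt
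\item When $\omega=\Delta-1$, we have $\rho=\Delta$. Albertson, Bollob\'as and
Tucker \cite{ABT} showed that only two connected graphs with $\omega<\Delta$ have
independence ratio $1/\Delta$. They are $C_8^2$, the square of $C_8$, and the
strong product $C_5\boxtimes K_2$.

\item Fajtlowicz \cite{F84} studied equality in his bound for graphs with
$\omega<\Delta$. He showed that it forces $3\omega\le 2(\Delta+1)$, and that
there is a unique connected extremal graph when $3\omega=2(\Delta+1)$.

\item For triangle-free graphs with $\Delta=3$, we have $\rho=3$. Hatami and Zhu
\cite{HZ} proved that these graphs satisfy $\chi_f\le 3-\frac{3}{64}$, and
Dvo\v{r}\'ak, Sereni and Volec \cite{DSV} obtained the optimal bound
$\frac{14}{5}$.

\item King, Lu and Peng \cite{KLP} proved that a connected graph with
$\Delta\ge4$ and $\omega<\Delta$, other than $C_8^2$ and $C_5\boxtimes K_2$,
satisfies $\chi_f\le\Delta-\frac{2}{67}$. Edwards and King \cite{EK} enlarged
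the gap for $\Delta\ge 6$.
\end{itemize}
See also \cite{HW} for recent work relating $\alpha$, $\omega$ and $\Delta$. To
our knowledge, the general case has remained open.

\begin{problem}\label{prob}
Determine the connected graphs that attain the bound of Fajtlowicz, or the bound
of Molloy and Reed. For a given maximum degree, do all other connected graphs
stay a fixed distance below these bounds?
\end{problem}

Let $\T$ be the class consisting of the complete graphs and the complements of
the triangle-free graphs $F$ that are regular of degree $\alpha(F)$. We answer
Problem~\ref{prob} by means of the following theorem, which is proved in
Section~\ref{sec-proof}.

\begin{theorem}\label{main}
If $G$ is a connected graph, then either $G\in\T$ or
\[
\chi_f(G)\le\gamma(G)-(4\Delta(G)+4)^{-25}.
\]
\end{theorem}

The first consequence is that all the bounds in \eqref{chain} have the same
extremal graphs.

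\begin{cor}\label{equality}
For a connected graph $G$, the following are equivalent:
(a)~$|V(G)|/\alpha(G)=\rho(G)$; (b)~$\chi_f(G)=\rho(G)$;
(c)~$\chi_f(G)=\gamma(G)$; (d)~$G\in\T$.
\end{cor}
\begin{proof}
By \eqref{chain}, (a) implies (b) and (b) implies (c). By Theorem~\ref{main},
(c) implies (d). Complete graphs satisfy (a). Any other $G\in\T$ has
$\alpha(G)=2$, and its complement is $\omega(G)$-regular. Thus
$|V(G)|=\Delta(G)+\omega(G)+1$, and (a) holds.
\end{proof}

In particular, a connected graph with three pairwise nonadjacent vertices is
never extremal. The next corollary answers the second part of
Problem~\ref{prob}.

\begin{cor}\label{large}
Let $G$ be a connected graph with maximum degree $\Delta$ and clique number
$\omega$. If $G$ has more than $\Delta+\omega+1$ vertices, then
\[
\frac{|V(G)|}{\alpha(G)}\le\chi_f(G)\le\frac{\Delta+\omega+1}{2}-(4\Delta+4)^{-25}.
\]
\end{cor}
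\begin{proof}
By the count in the previous proof, $G\notin\T$. Apply Theorem~\ref{main} and
\eqref{chain}.
\end{proof}

We remark that $\T$ is a rich class. It contains $C_5$ and $C_8^2$, and more
generally the complements of the Andr\'asfai graphs. It also contains the
complements of the $5$-regular Clebsch graph and of the Higman--Sims graph, and
it is closed under taking the strong product with a complete graph. Many further
triangle-free graphs whose degree equals their independence number were
constructed by Sidorenko \cite{Sid} and Brandt \cite{Brandt}.

We have not optimized the gap in Theorem~\ref{main}. For $\omega=\Delta-1$, the
gaps in \cite{DSV,EK,KLP} are much larger than ours. We do not know whether the
gap can be replaced by an absolute constant in general; $C_7$ shows that such a
constant would be at most $\frac16$. Our results concern $\chi_f$, and do not
settle Reed's conjecture for $\chi$.

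\medskip
\noindent{\bf Algorithmic aspects}. Computing $\chi_f$ is $NP$-hard \cite{GLS}.
Suppose, however, that we are given a connected graph $G$ and a number $k$ that
is known to be at least $\gamma(G)$. By \eqref{chain} and
Corollary~\ref{equality}, $\chi_f(G)=k$ if and only if either $G$ is complete and
has $k$ vertices, or $\alpha(G)=2$ and $G$ has $2k$ vertices. So we can decide in
polynomial time whether $\chi_f(G)=k$.

\medskip
Section~\ref{sec-prelim} collects notation and three elementary facts. In
Section~\ref{sec-local}, we show that if Fajtlowicz's counting argument is tight
in a single ball of bounded radius, then the whole component lies in $\T$. In
Section~\ref{sec-weights}, we find such a ball whenever $\chi_f$ is close to
$\gamma$. To do so, we repeat the count with the vertices weighted by a power of
an optimal dual solution. Section~\ref{sec-proof} combines the two parts.

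\section{Notation, terminology and preliminaries}\label{sec-prelim}

Let $G$ be a graph and let $X\subseteq V(G)$. Then $G[X]$ is the subgraph induced
by $X$, $N(X)$ is the set of vertices with a neighbor in $X$, and
$N[X]:=X\cup N(X)$. A subscript indicates the graph when this is needed. The ball
$B_r(v)$ consists of the vertices $u$ with $\dist(u,v)\le r$; note that
$|B_r(v)|\le(\Delta(G)+1)^r$. For a function $z$ on $V(G)$, we write
$z(X):=\sum_{v\in X}z(v)$. For a stable set $S$, a vertex $w\in S$ and a vertex
$v\in V(G)$, we define
\[
K_S(w):=\{u\in V(G)\mid N[u]\cap S=\{w\}\}
\qquad\mbox{and}\qquad
e_S(v):=\max\{|N[v]\cap S|-2,\,0\}.
\]
Thus $w\in K_S(w)\subseteq N[w]$.

Of the next three observations, the first is a weighted form of the count behind
Fajtlowicz's bound \cite{F78}, and the second is linear programming duality. The
third is a standard consequence of Hall's theorem; compare \cite{HHS}.

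\begin{enumerate}[label={(O\arabic*)}]
\item\label{count} {\it If $S$ is a maximal stable set of $G$ and
$z:V(G)\to\mathbb{R}$, then}
\[
\sum_{v}z(v)\,|N[v]\cap S|+\sum_{w\in S}z(K_S(w))
=2z(V(G))+\sum_{v}z(v)\,e_S(v).
\]

{\it Proof}. Let $j:=|N[v]\cap S|$, so that $j\ge1$. On each side, the
coefficient of $z(v)$ is $\max\{j,2\}$. $\Diamond$

\item\label{dual} {\it Every nonempty graph $G$ has a nonempty induced subgraph
$H$, positive weights $y$ on $V(H)$, and a random stable set $S$ of $H$ with the
following properties: $S$ always has maximum $y$-weight among the stable sets of
$H$, and $\Pr(v\in S)=1/\chi_f(G)$ for all $v\in V(H)$.}

{\it Proof}. Take an optimal fractional coloring and an optimal dual solution
$y$. Thus $y\ge0$, and every stable set has $y$-weight at most $1$. Let $H$ be
induced by the vertices with $y(v)>0$. By complementary slackness, every stable
set used by the coloring has $y$-weight $1$, and every vertex of $H$ is covered
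with total weight exactly $1$. Choose a stable set with probability proportional
to its weight in the coloring, and intersect it with $V(H)$. $\Diamond$

\item\label{hall} {\it Let $M$ be a graph in which each nonisolated vertex is
missed by some maximum stable set. Then there is a permutation $\pi$ of the
nonisolated vertices such that $v$ and $\pi(v)$ are always adjacent.}

{\it Proof}. Suppose that some stable set $I$ of nonisolated vertices has
$|N(I)|<|I|$, and take $I$ minimal. Let $K$ be a maximum stable set that misses
a vertex of $I$. By minimality, $|N(I\cap K)|\ge|I\cap K|$. Since $N(I\cap K)$
is a subset of $N(I)\sm K$, we get
$|N(I)\cap K|\le|N(I)|-|I\cap K|<|I\sm K|$. Then $(K\sm N(I))\cup I$ is a stable
set larger than $K$, a contradiction.

Now let $A$ be any set of nonisolated vertices, and let $I$ consist of the
vertices of $A$ with no neighbor in $A$. Then $N(A)$ contains the disjoint sets
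$A\sm I$ and $N(I)$, so $|N(A)|\ge|A|$. Hall's theorem gives $\pi$. $\Diamond$
\end{enumerate}

\section{Graphs with $\chi_f$ close to $\gamma$}

In this section, $G$ is a graph that need not be connected, and $k\ge\gamma(G)$
is a number such that $2k$ is an integer. We say that a maximal stable set $S$
is \emph{tight at} a vertex $w_0\in S$ if the following hold.
\begin{enumerate}[label={(T\arabic*)}]\itemsep=0pt
\item\label{T1} $e_S(v)=0$ for all $v\in B_7(w_0)$, and $|N[w]|+|K_S(w)|=2k$ for
all $w\in S\cap B_7(w_0)$.
\item\label{T2} No stable set larger than $S$ agrees with $S$ outside $B_8(w_0)$
and omits at most four vertices of $S$.
\end{enumerate}

\subsection{Graphs that contain a tight stable set}\label{sec-local}

Let $S$ be tight at $w_0$, and write $B_r$ for $B_r(w_0)$. For
$T\subseteq S\cap B_4$, let
\[
R(T):=V(G)\sm N[S\sm T].
\]
Since $S$ is maximal, $T\subseteq R(T)\subseteq N[T]\subseteq B_5$. We first show
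that the equalities in \ref{T1} survive small exchanges.

\begin{lemma}\label{exchange}
Let $T\subseteq S\cap B_4$ with $1\le|T|\le3$, and let $I\subseteq R(T)$ be a
stable set. Then $|I|\le|T|$. If $|I|=|T|$, then the following hold:
\begin{enumerate}[label=(\roman*),noitemsep]
\item No vertex of $G$ has three neighbors in $I$.
\item For each $u\in I$, the set $R(T)\sm N[I\sm\{u\}]$ is a clique of size
$\omega(u)$, and $|N[u]|=2k-\omega(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $S':=(S\sm T)\cup I$ is stable, so $|I|\le|T|$ by \ref{T2}. Assume that
$|I|=|T|$. Then $S'$ is maximal, since a vertex that could be added to it would
extend $I$ inside $R(T)$.

Let $w\in S'\cap B_7$. If $K_{S'}(w)$ had two nonadjacent vertices, then
replacing $w$ by them in $S'$ would contradict \ref{T2}. So $K_{S'}(w)$ is a
clique, and
\begin{equation}\label{nonneg}
|K_{S'}(w)|\le\omega(w)\le 2k-|N[w]|.
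\end{equation}
By \ref{count} with $z\equiv1$, we have
\begin{equation}\label{conserve}
\sum_{w\in S'}\bigl(2k-|N[w]|-|K_{S'}(w)|\bigr)+\sum_{v}e_{S'}(v)=2k|S'|-2|V(G)|.
\end{equation}
The same identity holds for $S$, with the same right side. Since $S$ and $S'$
agree outside $B_5$, the terms indexed by vertices outside $B_7$ are the same in
the two identities. The terms indexed by vertices of $B_7$ are zero for $S$ (by
\ref{T1}) and nonnegative for $S'$ (by \eqref{nonneg}). Hence they are zero for
$S'$ too.

This proves $(i)$, and shows that both inequalities in \eqref{nonneg} are
equalities. Since $S'$ is maximal, $K_{S'}(u)=R(T)\sm N[I\sm\{u\}]$ for $u\in I$,
and $(ii)$ follows.
\end{proof}

For distinct $w,w'\in S$, let $b(w,w')$ be the number of their common neighbors.
We call $w$ and $w'$ \emph{partners} if $b(w,w')>0$. If $w,w'\in S\cap B_4$, then
by \ref{T1} the set $R(\{w,w'\})$ is the disjoint union of $K_S(w)$, $K_S(w')$
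and $N(w)\cap N(w')$.

\begin{lemma}\label{pair}
Let $w,w'\in S\cap B_4$ be partners. Put $Q:=R(\{w,w'\})$ and $q:=\omega(w)$, and
let $F$ be the complement of $G[Q]$. Then the following hold:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $F$ is triangle-free, and any two of its vertices are joined by a walk of
even length in $F$.
\item $F$ is $q$-regular, $|Q|=2q+b(w,w')$, and every $u\in Q$ has $\omega(u)=q$
and $|N[u]|=2k-q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{exchange}, $F$ is triangle-free, and
\begin{equation}\label{Fedge}
\mbox{for each $uu'\in E(F)$, the set $N_F(u')$ is a clique of $G$ of size $\omega(u)$.}
\end{equation}

\noindent$(i)$: We have $ww'\in E(F)$, $N_F(w')=K_S(w)$ and $N_F(w)=K_S(w')$. Let
$x$ be any common neighbor of $w$ and $w'$ in $G$. By \eqref{Fedge}, $K_S(w)$ is
a largest clique containing $w$, so some $u\in K_S(w)$ satisfies $xu\in E(F)$.
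Likewise, some $u'\in K_S(w')$ satisfies $xu'\in E(F)$. Hence $F$ is connected.
Such a vertex $x$ exists, and $x,u,w',w,u',x$ is a closed walk of length five in
$F$. This proves $(i)$. $\diamond$

\smallskip
\noindent$(ii)$: By \eqref{Fedge}, two vertices with a common neighbor in $F$ have
the same value of $\omega(\cdot)$. So $\omega(u)=q$ for all $u\in Q$, by $(i)$.
Every vertex of $Q$ lies on an edge of $F$, so the remaining assertions follow
from \eqref{Fedge} and Lemma~\ref{exchange}:$(ii)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{triple}
No vertex of $S\cap B_2$ has two partners.
\end{lemma}
\begin{proof}
Suppose that $w_1\in S\cap B_2$ has distinct partners $w_2$ and $w_3$. Then
$w_2,w_3\in B_4$, and by Lemma~\ref{pair} the three numbers $\omega(w_i)$ have a
common value $q$. Put $R:=R(\{w_1,w_2,w_3\})$ and $Q_{ij}:=R(\{w_i,w_j\})$. We
reach a contradiction through four claims.

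\begin{claim}\label{c-const}
Let $\{i,j,\ell\}=\{1,2,3\}$, where $w_i$ and $w_j$ are partners. Then all
vertices of $Q_{ij}$ have the same number of neighbors in $R\sm Q_{ij}$. This
number equals both $b(w_i,w_\ell)$ and $b(w_j,w_\ell)$.
\end{claim}
{\it Proof of \ref{c-const}}. Put $P:=R\sm Q_{ij}=R\cap N[w_\ell]$, and let
$f(u):=|N(u)\cap P|$ for $u\in Q_{ij}$. Let $u$ and $u'$ be distinct nonadjacent
vertices of $Q_{ij}$, so that $\{u,u',w_\ell\}$ is stable. By
Lemma~\ref{exchange}, no vertex of $P$ is adjacent to both $u$ and $u'$. Also
$R\sm N[\{u,u'\}]$ is a clique of size $q$; it contains $w_\ell$, and so lies in
$P$. Hence $f(u)+f(u')=|P|-q$. By Lemma~\ref{pair}:$(i)$, $f$ is constant.
Finally, $f(w_i)=b(w_i,w_\ell)$ and $f(w_j)=b(w_j,w_\ell)$. $\Diamond$

\medskip
Apply \ref{c-const} to $Q_{12}$ and $Q_{13}$. It shows that the three numbers
$b(w_i,w_j)$ have a common value $b>0$. In particular, $w_2$ and $w_3$ are
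partners as well. By \ref{T1}, $R=Q_{12}\cup Q_{13}\cup Q_{23}$. So
Lemma~\ref{pair} and \ref{c-const} give
\begin{equation}\label{regular}
|R|=3q+3b,\qquad\mbox{and}\qquad
\omega(u)=q,\quad |N[u]\cap R|=q+2b\quad\mbox{for all }u\in R.
\end{equation}
From now on, let $Q:=Q_{12}$ and $P:=R\sm Q=R\cap N[w_3]$. Then $|Q|=2q+b$,
$|P|=q+2b$, and there are exactly $b(2q+b)$ edges between $P$ and $Q$.

\begin{claim}\label{c-small}
$b<q$.
\end{claim}
{\it Proof of \ref{c-small}}. Let $x\in P$. If $x$ had nonadjacent neighbors
$u,u'\in Q$, then $x\ne w_3$, and $x$ would have three neighbors in the stable set
$\{u,u',w_3\}$, contrary to Lemma~\ref{exchange}. So $x$ and its neighbors in $Q$
form a clique, and $x$ has fewer than $q$ neighbors in $Q$. Hence
$b(2q+b)<q(q+2b)$, that is, $b<q$. $\Diamond$

\medskip
Let $M$ be the complement of $G[P]$, and let $d(x)$ be the degree of $x$ in $M$.
By \eqref{regular}, $|N[x]\cap R|=|P|$ for each $x\in P$, and so
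$d(x)=|P\sm N[x]|=|N(x)\cap Q|$. Therefore
\begin{equation}\label{degsum}
\sum_{x\in P}d(x)=b(2q+b).
\end{equation}

\begin{claim}\label{c-edge}
$M$ is triangle-free, and $d(x)+d(x')\ge q+b$ for every $xx'\in E(M)$.
\end{claim}
{\it Proof of \ref{c-edge}}. Let $xx'\in E(M)$ and $A:=R\sm N[\{x,x'\}]$. By
\ref{c-small}, $2(q+2b)<3q+3b$, so $A\neq\emptyset$ by \eqref{regular}. Then
$|A|=q$, by Lemma~\ref{exchange}:$(ii)$. The vertex $w_3$ is isolated in $M$, and
so it is adjacent in $G$ to both $x$ and $x'$. Thus $w_3\notin A$, and by
Lemma~\ref{exchange}:$(i)$, $w_3$ has no neighbor in $A$. Hence $A\subseteq Q$.
This shows that $xx'$ lies in no triangle of $M$, and that exactly
$|Q|-q=q+b$ vertices of $Q$ have a neighbor in $\{x,x'\}$. $\Diamond$

\begin{claim}\label{c-miss}
$\alpha(M)=q$, and each nonisolated vertex of $M$ is missed by some maximum
stable set of $M$.
\end{claim}
{\it Proof of \ref{c-miss}}. Stable sets of $M$ are cliques of $G$, so
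$\alpha(M)\le q$ by \eqref{regular}. Let $x$ be any nonisolated vertex of $M$;
there is one, by \eqref{degsum}. Then $x$ has a neighbor $u\in Q$ in $G$. By
Lemma~\ref{pair}, some $u'\in Q\sm\{u\}$ is nonadjacent to $u$. As in the proof
of \ref{c-const}, $R\sm N[\{u,u'\}]$ is a clique of size $q$ contained in $P$. It
misses $x$. $\Diamond$

\medskip
Let $t$ be the number of isolated vertices of $M$. By \ref{c-edge}, some vertex
of $M$ has degree at least $(q+b)/2$. Its neighbors in $M$, together with the
isolated vertices, form a stable set of $M$. Hence, by \ref{c-miss},
\[
t\le (q-b)/2.
\]
On the other hand, \ref{c-miss} and \ref{hall} give a permutation $\pi$ of the
$q+2b-t$ nonisolated vertices. Summing \ref{c-edge} over the edges $x\pi(x)$ and
using \eqref{degsum}, we obtain $2b(2q+b)\ge(q+b)(q+2b-t)$. This simplifies to
\[
t(q+b)\ge q(q-b).
\]
Since $q-b>0$, the last two displayed inequalities give $q+b\ge2q$, contrary to
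\ref{c-small}.
\end{proof}

We can now identify the component that contains $w_0$.

\begin{theorem}\label{local}
If a maximal stable set $S$ of $G$ is tight at $w_0$, then the component of $G$
containing $w_0$ belongs to $\T$, and all its vertices $u$ satisfy $\gamma(u)=k$.
\end{theorem}
\begin{proof}
First suppose that $w_0$ has no partner. Then $R:=R(\{w_0\})$ equals $N[w_0]$.
Let $u\in R$, and apply Lemma~\ref{exchange} with $T=\{w_0\}$ and $I=\{u\}$. It
shows that $R$ is a clique, $\omega(u)=|R|$ and $|N[u]|=2k-|R|$. Thus
$\gamma(u)=k$ and $|N[u]|=|N[w_0]|=|R|$. So $G[R]$ is a complete component of
$G$.

Now suppose that $w_0$ has a partner $w_1$. Put $Q:=R(\{w_0,w_1\})$ and
$q:=\omega(w_0)$. By Lemma~\ref{triple}, $w_0$ has no other partner, so
$N[w_0]\subseteq Q$. By Lemma~\ref{pair}, each $u\in Q$ has $\gamma(u)=k$ and
\[
|N[u]|=2k-q=|N[w_0]|=|Q|-q=|N[u]\cap Q|.
\]
Hence no edge of $G$ leaves $Q$. Also $G[Q]$ is connected, because
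$Q\subseteq N[\{w_0,w_1\}]$ and $Q$ contains a common neighbor of $w_0$ and
$w_1$. By Lemma~\ref{pair}, the complement of $G[Q]$ is triangle-free and
$q$-regular, and its independence number is $\omega(G[Q])=q$. So $G[Q]\in\T$.
\end{proof}

\subsection{Weighted graphs with a nearly extremal fractional coloring}\label{sec-weights}

Let $D\ge\max\{\Delta(G)+1,2\}$, and put $\varepsilon:=(4D)^{-25}$. Here we make
the following assumption on the nonempty graph $G$.
\begin{enumerate}[label={(W)}]
\item\label{W} There are positive weights $y$ on $V(G)$, a number $c$ with
$1\le c\le D$ and $c\ge k-\varepsilon$, and a random stable set $S$ such that $S$
always has maximum $y$-weight and $\Pr(v\in S)=1/c$ for all $v\in V(G)$.
\end{enumerate}
Since the weights are positive, $S$ is always a maximal stable set. The sets
$K_S(w)$ need not be cliques, as they may contain many vertices of small weight.
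To make these vertices negligible, we put
\[
p:=\log_2(4D)\qquad\mbox{and}\qquad z(v):=y(v)^p.
\]
For $w\in S$, we define
\[
C_S(w):=\{u\in K_S(w)\mid y(u)>y(w)/2\}
\qquad\mbox{and}\qquad
a_S(w):=\omega(w)-\frac{z(K_S(w))}{z(w)}.
\]

\begin{lemma}\label{power}
For each $w\in S$, we have $a_S(w)\ge0$. If $a_S(w)\le2^{-21}$, then $C_S(w)$ is
a clique of size $\omega(w)$, and $y(u)\ge(1-2^{-20})y(w)$ for all
$u\in C_S(w)$.
\end{lemma}
\begin{proof}
Scale the weights so that $y(w)=1$. Any stable subset of $K_S(w)$ can replace $w$
in $S$, and so has $y$-weight at most $1$. Hence all vertices of $K_S(w)$ have
weight at most $1$, and $C:=C_S(w)$ is a clique containing $w$. If
$|C|<\omega(w)$, then $z(K_S(w))\le\omega(w)-1+D2^{-p}$, and so $a_S(w)\ge3/4$.

Suppose that $|C|=\omega(w)$. Let $1-s$ be the least $y$-weight in $C$, so that
$0\le s<1/2$. Each $x\in K_S(w)\sm C$ has a nonneighbor in $C$, and hence
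$y(x)\le s$. Therefore
\[
z(K_S(w))\le\omega(w)-1+(1-s)^p+Ds^p\le\omega(w)-s+Ds\,2^{1-p}=\omega(w)-s/2.
\]
So $a_S(w)\ge s/2$, and both assertions follow.
\end{proof}

We call a vertex $v$ \emph{defective} for $S$ if $e_S(v)>0$, or if $v\in S$ and
either $\gamma(v)<k$ or $a_S(v)>2^{-21}$. We call $v$ \emph{bad} if it is
defective with probability greater than $D^{-10}$. Let $X$ be the set of bad
vertices.

\begin{lemma}\label{fewbad}
$z(X)\le2^{22}D^{10}\varepsilon\,z(V(G))$.
\end{lemma}
\begin{proof}
Consider the random variable
\[
\Phi:=\sum_{w\in S}z(w)\bigl(2k-2\gamma(w)+a_S(w)\bigr)+\sum_v z(v)\,e_S(v).
\]
The numbers $2k-2\gamma(w)$ and $e_S(v)$ are nonnegative integers, and
$a_S(w)\ge0$ by Lemma~\ref{power}. So all terms are nonnegative, and each
defective vertex $v$ contributes at least $2^{-21}z(v)$. Hence
$\mathbb{E}\,\Phi\ge2^{-21}D^{-10}z(X)$. By \ref{count},
\[
\Phi=\sum_{w\in S}z(w)\bigl(2k-|N[w]|\bigr)+\sum_v z(v)\,|N[v]\cap S|-2z(V(G)).
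\]
Each vertex lies in $S$ with probability $1/c$. Therefore
$\mathbb{E}\,\Phi=(2k/c-2)\,z(V(G))\le2\varepsilon\,z(V(G))$, and the lemma
follows.
\end{proof}

\begin{lemma}\label{center}
There is a vertex $v$ such that $y(u)\le2^{10}y(v)$ for all $u\in B_{10}(v)$, and
$y(u)\le y(v)/8$ for all $u\in X\cap B_{10}(v)$.
\end{lemma}
\begin{proof}
For a vertex $x$, let $h(x):=\sum_{u\in X}z(u)(4D)^{-\dist(u,x)}$, where an
infinite distance contributes zero. At most $D^j$ vertices are at distance $j$
from a given vertex. So, by Lemma~\ref{fewbad},
\[
h(V(G))\le 2z(X)\le2^{23}D^{10}(4D)^{-25}z(V(G))\le(4D)^{-13}z(V(G)).
\]
Hence some vertex $x$ has $h(x)\le(4D)^{-13}z(x)$. Since $4D=2^p$, taking $p$th
roots gives
\[
y(u)\,2^{-\dist(u,x)}\le2^{-13}y(x)\qquad\mbox{for all }u\in X.
\]
Choose $v$ to maximize $m:=y(v)2^{-\dist(v,x)}$, and note that $m\ge y(x)>0$. For
$u\in B_{10}(v)$, the triangle inequality gives
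$y(u)\le m\,2^{\dist(u,x)}\le2^{10}y(v)$. If moreover $u\in X$, then
$y(u)\le2^{-13}m\,2^{\dist(u,x)}\le y(v)/8$.
\end{proof}

Fix such a vertex $v$, and scale the weights so that $y(v)=1$.

\begin{lemma}\label{flat}
Every $u\in B_9(v)$ satisfies $0.99<y(u)<1.01$.
\end{lemma}
\begin{proof}
We first compare the weights at the two ends of an edge.

\begin{claim}\label{c-step}
If $u\in B_9(v)$ and $y(u)\ge1/2$, then $y(x)\ge y(u)-2^{-10}$ for every neighbor
$x$ of $u$.
\end{claim}
{\it Proof of \ref{c-step}}. Let $A$ be the set of vertices of $N[u]$ whose
$y$-weight is at least $1/4$. By Lemma~\ref{center}, no vertex of $A$ is bad.
Since $\Pr(x\in S)\ge1/D>|A|D^{-10}$, there is an outcome $S$ that contains $x$
and for which no vertex of $A$ is defective. In particular, $u$ has at most two
neighbors in $S$. If $x$ is the only one, then $u$ can replace $x$ in $S$, and so
$y(x)\ge y(u)$.

Otherwise, let $w$ and $w'$ be the two neighbors of $u$ in $S$, where
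$y(w)\ge y(w')$. As $u$ can replace them, $y(w)+y(w')\ge y(u)$, and so $w\in A$.
By Lemma~\ref{power}, $C_S(w)$ is a largest clique containing $w$. It does not
contain $u$, so it contains a nonneighbor $u'$ of $u$. By Lemmas~\ref{power}
and~\ref{center}, $y(w)-y(u')\le2^{-20}y(w)\le2^{-10}$. The set
$(S\sm\{w,w'\})\cup\{u,u'\}$ is stable, and its weight is at most that of $S$.
Since $x\in\{w,w'\}$, we get
\[
y(x)\ge y(w')\ge y(u)+y(u')-y(w)\ge y(u)-2^{-10}.\qquad\Diamond
\]

Let $u\in B_9(v)$, and take a shortest path from $v$ to $u$. Applying
\ref{c-step} along the path, starting from $v$, shows that all its vertices have
weight at least $1-9\cdot2^{-10}>0.99$. We can therefore apply \ref{c-step} in
the opposite direction as well, which gives $y(u)\le1+9\cdot2^{-10}<1.01$.
\end{proof}

These lemmas yield the stable set that Section~\ref{sec-local} requires.

\begin{theorem}\label{find}
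If \ref{W} holds, then some maximal stable set of $G$ is tight at one of its
vertices.
\end{theorem}
\begin{proof}
By Lemmas~\ref{center} and~\ref{flat}, no vertex of $B_9(v)$ is bad. Since
$|B_9(v)|\le D^9$, there is an outcome $S$ for which no vertex of $B_9(v)$ is
defective. Choose $w_0\in S\cap N[v]$, so that $B_8(w_0)\subseteq B_9(v)$.

We have $e_S(u)=0$ for all $u\in B_7(w_0)$. Let $w\in S\cap B_7(w_0)$. Then
$K_S(w)\subseteq B_9(v)$, and so $K_S(w)=C_S(w)$ by Lemma~\ref{flat}. Since $w$
is not defective, Lemma~\ref{power} gives $|N[w]|+|K_S(w)|=2\gamma(w)=2k$. So
\ref{T1} holds.

Suppose that a stable set is obtained from $S$ by replacing $j\le4$ vertices of
$B_8(w_0)$ with at least $j+1$ vertices of $B_8(w_0)$. By Lemma~\ref{flat}, its
weight exceeds $y(S)$ by at least $0.99(j+1)-1.01j>0$, which is impossible. So
\ref{T2} holds.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

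Let $G$ be a connected graph. Since $K_1\in\T$, we may assume that
$D:=\Delta(G)+1\ge2$. Put $k:=\gamma(G)$ and $c:=\chi_f(G)$, and suppose that
$c>k-(4D)^{-25}$. We must show that $G\in\T$.

Let $H$ be the induced subgraph given by \ref{dual}. Then $\gamma(H)\le k$ and
$\Delta(H)+1\le D$, and $1\le c\le\chi(G)\le D$. So $H$ satisfies \ref{W}. By
Theorems~\ref{find} and~\ref{local}, $H$ has a component $H_0\in\T$ such that
every $u\in V(H_0)$ satisfies
\[
2k=|N_H[u]|+\omega_H(u)\le|N_G[u]|+\omega_G(u)\le2k.
\]
Hence $N_G[u]=N_H[u]$ for all $u\in V(H_0)$, and no edge of $G$ leaves $V(H_0)$.
Since $G$ is connected, $G=H_0\in\T$. \hfill$\Box$

\end{document}
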